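\documentclass[twocolumn,preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{Capacity and Stability of a Bose-Einstein Condensate as a Trap for Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many fermions a Bose-Einstein condensate can confine without collapsing. In the Thomas-Fermi approximation, with the deformation of the condensate fully included, we maximize the fermion number over all stable distributions without population inversion. The optimum fills every bound level with the same probability. Beyond a threshold attraction, the capacity of a harmonically trapped condensate is $N_F=0.3907\,(g_{BB}/|g_{BF}|)N_B$. It falls as $1/|a_{BF}|$, whereas the collapse limit previously applied to $^6$Li-$^{133}$Cs falls as $|a_{BF}|^{-27/2}$. We then drop the Thomas-Fermi approximation for both species. We prove that in time-dependent mean-field theory an energy barrier protects uniformly filled states from collapse for all times, at any strength of attraction and without atom loss. These states reach the capacity in the limit of a large condensate and large $|a_{BF}|/a_{BB}$.
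\end{abstract}

\maketitle

Attraction between quantum degenerate bosons and fermions can bind the two gases together, and it can also destroy them. Mean-field theory predicts collapse above a critical fermion density \cite{Molmer,Viverit,Roth}, as seen in $^{40}$K-$^{87}$Rb \cite{Modugno}. The instability has been studied variationally \cite{Karpiuk}, near resonance \cite{Gualerzi}, and rigorously in a many-body scaling limit \cite{Cardenas}. Correlations beyond mean field are predicted to produce self-bound droplets \cite{Rakshit,Foster}.

A particularly simple setting was realized by DeSalvo \emph{et al.} \cite{DeSalvo}, who confined $^6$Li atoms with a $^{133}$Cs Bose-Einstein condensate (BEC) alone. Treating the BEC as rigid, they obtained two limits on the number of trapped fermions: the number of bound levels $N_{max}\propto|a_{BF}|^{3/2}$, and a collapse limit $N_{crit}\propto|a_{BF}|^{-27/2}$. Here $a_{BF}<0$ is the interspecies scattering length. Their measurements exceeded $N_{crit}$, which they attributed to three-body loss using a fitted rate equation. Sound was later found to propagate in this mixture beyond the predicted instability \cite{Patel}. It is known that loss creates holes in a Fermi sea \cite{Timmermans,Carr}. It is also known that heating postpones collapse: for equal numbers of externally trapped bosons and fermions, numerical calculations find that the exponent of the critical number changes from about $-12$ to about $-8$ \cite{Liu}. To our knowledge, no earlier work gives the largest number of fermions that a BEC can hold, or proves that a gas far above $N_{crit}$ survives.

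In this work, we address both questions. First, we find the exact Thomas-Fermi capacity at every $a_{BF}<0$, optimized over the fermion distribution. At strong attraction the exponent is $-1$. Second, we prove that states with this scaling never collapse under the coupled Gross-Pitaevskii and Hartree equations. Both results are statements of mean-field theory, the theory that predicts the collapse.

We consider $N_B$ condensed bosons of mass $m_B$ and chemical potential $\mu>0$ in a continuous confining potential $V$ with minimum zero. The $N_F$ spin-polarized fermions, of mass $m_F$, feel only the potential $-Gn_B(\vec r)$. The coupling constants are $g=g_{BB}=4\pi\hbar^2a_{BB}/m_B>0$ and $G=|g_{BF}|=2\pi\hbar^2|a_{BF}|(m_B^{-1}+m_F^{-1})$.

We begin with the Thomas-Fermi approximation. Let a level of energy $E$ be occupied with probability $F(E)\le1$, where $F$ is nonincreasing and vanishes for $E>0$. This class contains every Fermi sea in the well and every thermal distribution truncated at its rim. Any such $F$ is a superposition of Fermi seas, so the fermion density is
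\[
n_F=c\int(Gn_B-b)_+^{3/2}\,d\nu(b),\qquad c=\frac{(2m_F)^{3/2}}{6\pi^2\hbar^3}.
\]
Here $x_+=\max(x,0)$, and $\nu$ is a positive measure on $b\ge0$ of total weight at most one. We set $u=gn_B/\mu$ and $v=V/\mu$, and measure $b$ in units of $G\mu/g$. Then $Gn_F/\mu$ equals
\begin{equation}
r(u)=S\int(u-b)_+^{3/2}d\nu(b),\qquad S=\frac{cG^{5/2}\mu^{1/2}}{g^{3/2}}.
\label{r}
\end{equation}
The condensate obeys
\begin{equation}
w(u)\equiv u-r(u)=1-v
\label{TF}
\end{equation}
where $u>0$, and $v\ge1$ where $u=0$. We call a state stable if its local compressibility is nowhere negative, that is, $w'(u)\ge0$ at every point. For a Fermi sea this is the criterion of Ref.~\cite{Molmer} that underlies $N_{crit}$.

A special role is played by \emph{uniform filling}, $F(E)=\eta$ for all $E<0$. Distributions of this flat type are familiar in stellar dynamics \cite{LyndenBell}. Writing $s=\eta S$, the profile $u_s$ is the smallest nonnegative root of
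\begin{equation}
w_s(u)\equiv u-su^{3/2}=(1-v)_+ .
\label{us}
\end{equation}
A root exists at the trap center if and only if $s\le s_c=2/(3\sqrt3)$. In that case $w_s$ increases on $[0,3]$ and $u_s\le3$. The critical filling $\eta_c=s_c/S$ is
\begin{equation}
\eta_c=\sqrt{\frac{\pi g}{3\mu}}\,
\frac{m_B^{3/2}m_F\,a_{BB}}{[(m_B+m_F)|a_{BF}|]^{5/2}}
\equiv\Big(\frac{a_c}{|a_{BF}|}\Big)^{5/2}.
\label{etac}
\end{equation}

Our first result is that uniform filling is optimal. \emph{In any trap, and at every point, the boson and fermion densities of a stable state are no larger than those of the uniformly filled state with the same $\mu$ and $\eta=\min(1,\eta_c)$.}

To show this, we note from Eq.~(\ref{r}) that $r(u)/u^{3/2}$ and $r'(u)/u^{1/2}$ are both nondecreasing, and that $r(u)/u^{3/2}\le S$. It follows that $w'$ is nonincreasing, starts from $w'(0)=1$, and has at most one zero. All stable values of $u$ therefore lie on a single increasing branch of $w$. Hence $u=0$ where $v\ge1$, and $u$ takes its largest value $u_0$ at the trap center, where $w(u_0)=1$. Stability at the center gives
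\[
u_0-1=r(u_0)\le r'(u_0)\int_0^{u_0}\!\sqrt{\frac{u}{u_0}}\,du\le\frac23u_0,
\]
so $u_0\le3$. For all $0<u\le u_0$ we then have
\begin{equation}
\frac{r(u)}{u^{3/2}}\le\frac{r(u_0)}{u_0^{3/2}}=\frac{u_0-1}{u_0^{3/2}}\le s_c ,
\label{key}
\end{equation}
since $(y-1)/y^{3/2}$ is largest at $y=3$. With $s_*=\min(S,s_c)$, we obtain $w_{s_*}(u)\le w(u)=(1-v)_+$. Because $w_{s_*}$ increases on $[0,3]$, this means $u\le u_{s_*}$. The fermion density $r=u-(1-v)_+$ obeys the corresponding bound, which proves the claim.

The capacity at fixed $N_B$ follows by integration. Equation (\ref{TF}) gives
\begin{equation}
N_F=\frac gG\,[N_B-N_0(\mu)],
\label{sum}
\end{equation}
where $N_0=g^{-1}\int(\mu-V)_+d^3r$ is the size of a pure condensate with the same $\mu$. We have shown that $N_B\le N_*(\mu)\equiv(\mu/g)\int u_{s_*}d^3r$. Both $N_0$ and $N_*$ increase with $\mu$. Thus $N_F$ is largest for the uniformly filled state with $N_*(\mu)=N_B$.

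In a harmonic trap of any aspect ratio, the volume in which $u_s>y$ is proportional to $[1-w_s(y)]^{3/2}$. For uniform filling we therefore find $N_B/N_0=J(s)$, with
\begin{equation}
J(s)=\frac52\int_0^{u_s(0)}(1-y+sy^{3/2})^{3/2}\,dy .
\label{J}
\end{equation}
The capacity at every attraction is then
\begin{equation}
N_{cap}=\kappa(s_*)\,\frac gG\,N_B,\qquad\kappa(s)=1-\frac1{J(s)},
\label{cap}
\end{equation}
where $\mu$ is fixed by $N_0(\mu)J(s_*)=N_B$. For weak attraction, $\kappa\approx15\pi S/64$ and we recover $N_{max}$. For $|a_{BF}|\ge a_c$, the substitution $y=3t^2$ gives
\[
J(s_c)=15\int_0^1t(1-t)^3(1+2t)^{3/2}dt=\frac{801+486\sqrt3}{1001}.
\]
Hence $\kappa(s_c)=0.3907$, and
\begin{equation}
N_{cap}=0.3907\,\frac{2m_F}{m_B+m_F}\,\frac{a_{BB}}{|a_{BF}|}\,N_B .
\label{strong}
\end{equation}
In this regime the capacity does not depend on the trap frequencies.

As an illustration, we take Li-Cs with $N_B=10^4$, $a_{BB}=270\,a_0$ ($a_0$ is the Bohr radius), and the Cs trap frequencies $2\pi\times(6.5,130,160)$~Hz of Ref.~\cite{DeSalvo}. The capacity peaks at about 190 atoms, at $a_c\approx490\,a_0$. At $a_{BF}=-650\,a_0$ it is 140, compared with $N_{crit}\approx46$. At $-1000\,a_0$ it is still 91, while $N_{crit}\approx0.14$. The price is a loss of degeneracy. By Eq.~(\ref{key}), the mean occupation of the bound levels cannot exceed $\eta_c$, which is 0.49 and 0.17 in these two cases.

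A positive compressibility does not by itself exclude collapse. The mean-field energy is unbounded below, and the Thomas-Fermi energy offers no barrier against a narrow density spike. We therefore turn to the quantum equations for the condensate wave function $\psi$ and the fermion density matrix $\gamma$ in a harmonic trap,
\begin{align}
i\hbar\,\partial_t\psi&=\Big(-\frac{\hbar^2\nabla^2}{2m_B}+V-\mu+g|\psi|^2-Gn_F\Big)\psi,\nonumber\\
i\hbar\,\partial_t\gamma&=\Big[-\frac{\hbar^2\nabla^2}{2m_F}-G|\psi|^2,\ \gamma\Big],
\label{dyn}
\end{align}
with $n_F(\vec r)=\gamma(\vec r,\vec r)$. The second equation conserves the eigenvalues of $\gamma$. A bound $\gamma\le\eta$ therefore persists in time and acts as a strengthened Pauli principle. Our argument combines this bound with energy conservation, in the spirit of Refs.~\cite{CazenaveLions,Markowich}. The use of a pointwise estimate to locate a local energy minimum is adapted from Ref.~\cite{BrezisNirenberg}.

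We measure lengths in units of $\xi=\hbar/\sqrt{2m_B\mu}$ and write $\psi=\sqrt{\mu/g}\,\phi$, $u=|\phi|^2$ and $\gamma=\eta\Gamma$. In units of $G\mu/g$, the fermion Hamiltonian is
\[
h=-\epsilon^2\nabla^2-u,\qquad
\epsilon^2=\frac{2m_B}{m_B+m_F}\,\frac{a_{BB}}{|a_{BF}|}.
\]
We define $\rho(x)=6\pi^2\epsilon^3\,\Gamma(x,x)$, so that $Gn_F/\mu=s\rho$ with $s=\eta S$ as before. The conserved energy, in units of $\mu^2\xi^3/g$, is
\begin{align}
\Omega[\phi,\Gamma]&=\Omega_B[\phi]+\alpha\,{\rm Tr}(h\Gamma),\qquad\alpha=6\pi^2\epsilon^3s,\nonumber\\
\Omega_B[\phi]&=\int\Big[|\nabla\phi|^2+(v-1)u+\frac{u^2}2\Big].
\label{Omega}
\end{align}
We monitor collapse through the excess density
\[
D=\Big[\int(u-3)_+^{5/2}\Big]^{2/5}.
\]

Our second result holds for a filling $0<\eta\le1$ under either of two conditions:
\begin{itemize}
\item[(a)] $s<s_c/A$, where $A=\sqrt{\pi e^3/6}\approx3.243$, for any $\epsilon$;
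\item[(b)] $s<s_c$ and $\epsilon<\epsilon_0(s)$, where $\epsilon_0>0$ depends only on $s$.
\end{itemize}
\emph{For sufficiently small $\delta>0$, the energy attains a minimum $\Omega_0$ among states with $0\le\Gamma\le1$ and $D\le\delta$. Every minimizer is a stationary state with $u<3$, in which each bound level has occupation $\eta$. The minimum $\Omega_1$ among states with $D=\delta$ is strictly larger than $\Omega_0$. Every solution of Eq.~(\ref{dyn}) that starts with $0\le\Gamma\le1$, $D<\delta$ and $\Omega<\Omega_1$ exists for all times, with bounded kinetic energies.}

We first show that both minima are attained. At fixed $\phi$, the energy is minimized by taking $\Gamma$ to be the projector onto the bound levels of $h$. This gives $\Omega[\phi]=\Omega_B[\phi]-\alpha\,{\rm Tr}\,h_-$, where $h_\pm=(\pm h)_+$. The Lieb-Thirring inequality \cite{LiebThirring} states that ${\rm Tr}\,h_-\le L\epsilon^{-3}\int u^{5/2}$ with a numerical constant $L$. For $D\le1$ we also have $\int u^{5/2}\le C(1+\int u)$, and a term linear in $u$ is controlled by the trap and the boson repulsion. Applying the inequality to half of the fermion kinetic energy, we obtain
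\begin{equation}
\Omega[\phi,\Gamma]\ge\frac12\|\phi\|^2+\frac\alpha2{\rm Tr}(-\epsilon^2\nabla^2\Gamma)-C'
\label{coercive}
\end{equation}
whenever $D\le1$, where $\|\phi\|^2=\int[|\nabla\phi|^2+(1+v)u]$.

Since the trap is confining, any sequence bounded in this norm has a subsequence that converges weakly, and strongly in $L^2$ and $L^5$. Along it $D$ converges. So does ${\rm Tr}\,h_-$, which is convex and locally bounded, and hence continuous, as a function of $u\in L^{5/2}$. The term $\Omega_B$ is lower semicontinuous. Thus $\Omega_0$ and $\Omega_1$ are attained for each $0<\delta\le1$.

Next we bound the peak density $U=\max u$ of a minimizer on $D\le\delta$. We may take $\phi\ge0$, since replacing $\phi$ by $|\phi|$ does not raise the energy, and the case $\phi=0$ is trivial. The minimizer satisfies
\begin{equation}
(-\nabla^2+v-1+u-s\rho)\phi=-\lambda(u-3)_+^{3/2}\phi,
\label{EL}
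\end{equation}
with a Lagrange multiplier $\lambda\ge0$. Because $\Omega_0\le0$, Eq.~(\ref{coercive}) bounds $u$ in $L^{5/2}$ independently of $\delta$. For such potentials the kernel of $e^{-h}$ is uniformly bounded \cite{Simon}. Since $\Gamma\le e^{-h}$, we have $\rho\le C_1$ with $C_1$ independent of $\delta$. By elliptic regularity, $\phi$ is a classical solution that vanishes at infinity, and
\[
-\nabla^2\phi\le(1+sC_1)\phi-\phi^3\le C_2 .
\]
The mean value inequality for subharmonic functions then gives
\begin{equation}
\phi(x)\le\langle\phi(x+y)\rangle+\frac{C_2}6\langle|y|^2\rangle
\label{mean}
\end{equation}
for any isotropic distribution of displacements $y$. Averaging over a ball $B$ of radius $R$ and using H\"older's inequality, we find
\[
\sqrt U\le\big(3+|B|^{-2/5}\delta\big)^{1/2}+C_2R^2/10 .
\]
By choosing first $R$ and then $\delta$ small, we can ensure $U\le3+\tau$ for any prescribed $0<\tau\le1$.

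At a point $x_0$ where $u=U$, we have $\nabla^2\phi\le0$, and Eq.~(\ref{EL}) yields
\begin{equation}
U\le1+s\rho(x_0).
\label{peak}
\end{equation}
It remains to bound the quantum density $\rho$ at this one point. Following Kac \cite{Kac}, let $M_x(E)$ be $6\pi^2\epsilon^3$ times the density at $x$ of all states of $h$ with energy below $E$, so that $\rho(x)=M_x(0)$. The Feynman-Kac formula \cite{Simon} gives, for $\beta>0$,
\begin{equation}
\int e^{-\beta E}dM_x(E)=\frac{3\sqrt\pi}{4\beta^{3/2}}
\Big\langle e^{\int_0^\beta u(x+y_t)dt}\Big\rangle .
\label{FK}
\end{equation}
The average is over closed Brownian paths with $y_0=y_\beta=0$ and $\langle|y_t|^2\rangle=6\epsilon^2t(\beta-t)/\beta\le3\epsilon^2\beta/2$. The left side is at least $\rho(x)$, and the average is at most $e^{\beta U}$. Choosing $\beta=3/(2U)$, we obtain
\begin{equation}
\rho(x)\le A\,U^{3/2}
\label{A}
\end{equation}
for every $\epsilon$ and every shape of the condensate.

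For small $\epsilon$, the factor $A$ can be removed at $x_0$. Since $U\le4$, Eq.~(\ref{A}) gives $\rho\le8A$. We may then take $C_2$ to be a numerical constant, independent of $\epsilon$, $\delta$ and the trap. Equation (\ref{mean}) gives $\langle\phi(x_0+y_t)\rangle\ge\sqrt U-C_2\epsilon^2\beta/4$, and therefore $\langle u(x_0+y_t)\rangle\ge U-C_2\epsilon^2\beta$. By Jensen's inequality, the average in Eq.~(\ref{FK}) at $x_0$ lies between $e^{\beta U-C_2\epsilon^2\beta^2}$ and $e^{\beta U}$. As $\epsilon\to0$, the right side of Eq.~(\ref{FK}) thus approaches the Laplace transform of the distribution function $(E+U)_+^{3/2}$.

For measures on a half-line, convergence of the Laplace transforms at all $\beta>0$ implies convergence of the distribution functions wherever the limit is continuous \cite{Feller}. We apply this to an arbitrary sequence of minimizers with $\epsilon\to0$, passing to a subsequence along which $U$ converges. It follows that
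\begin{equation}
\rho(x_0)-U^{3/2}\to0\quad\text{as }\epsilon\to0,
\label{Weyl}
\end{equation}
uniformly in all other parameters.

We can now exclude $U\ge3$. In case (a), set $s'=As$. In case (b), fix any $s'$ between $s$ and $s_c$, and use Eq.~(\ref{Weyl}) to choose $\epsilon_0$ so that $s\rho(x_0)\le s'U^{3/2}$ whenever $3\le U\le4$. In both cases $s'<s_c$, and Eq.~(\ref{peak}) requires $w_{s'}(U)\le1$ if $3\le U\le4$. However, $w_{s'}(3)>1$, so $w_{s'}>1$ on some interval $[3,3+\tau]$. Choosing $\delta$ for this $\tau$, we conclude that $U<3$. Every minimizer therefore has $D=0$, the right side of Eq.~(\ref{EL}) vanishes, and the state is stationary. Since $\Omega_1$ is attained by a state with $D=\delta$, it must exceed $\Omega_0$.

This barrier controls the dynamics. Expanded in the eigenvectors of $\Gamma$, Eq.~(\ref{dyn}) is a cubic Schr\"odinger system, which is energy subcritical in three dimensions. Its finite-energy solutions conserve $\Omega$ and can be continued as long as the norms in Eq.~(\ref{coercive}) stay bounded \cite{Cazenave}. Along such a solution $D$ is continuous, and it cannot reach $\delta$ if $\Omega<\Omega_1$. Equation (\ref{coercive}) then bounds both kinetic energies for all times. This completes the proof.

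The same estimates show that the fermions stay trapped. At all times,
\[
\alpha\,{\rm Tr}\big[h_+\Gamma+h_-(1-\Gamma)\big]=\Omega-\Omega[\phi]\le\Omega-\Omega_0 .
\]
A small initial excess energy thus keeps all but the most weakly bound levels of the instantaneous well close to filling $\eta$. By the compactness used above, it also keeps $\phi$ close to the set of minimizers. Perturbations that raise some occupations slightly above $\eta$ are covered as well, because $\Omega_0$ and $\Omega_1$ are concave, and hence continuous, in $\eta$.

We now count the fermions in these states. Let $\phi_0$ be the pure condensate, the unique nonnegative minimizer of $\Omega_B$, which obeys $\phi_0\le1$. Put $\phi_>=\max(\phi,\phi_0)$ and $\phi_<=\min(\phi,\phi_0)$. Then
\[
\Omega_B[\phi_>]+\Omega_B[\phi_<]=\Omega_B[\phi]+\Omega_B[\phi_0].
\]
The trial state $\phi_>$ has $D=0$ and a well at least as deep as that of $\phi$. It would have a lower energy than $\phi$ unless $\phi_<=\phi_0$. Hence $\phi\ge\phi_0$, and the well has at least as many bound levels as that of the pure condensate. For a large condensate this number is $N_{max}$, so to leading order
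\begin{equation}
N_F\ge\eta N_{max}=\frac{15\pi}{64}\,s\,\frac gG\,N_0(\mu).
\label{lower}
\end{equation}
Once $\eta_c\le A$, condition (a) allows a prefactor $15\pi s/64$ as large as $0.087$. The $1/|a_{BF}|$ scaling therefore requires no assumption on $\epsilon$.

Under condition (b), the minimizers reach the full capacity. We fix $s<s_c$, write $v(x)=v_1(x/\ell)$, and let $\epsilon\to0$ and $\ell\to\infty$. This limit can be taken by lowering $a_{BB}$ and weakening the trap at fixed $\mu/g$ and $a_{BF}$, so the gas remains dilute. Since $u<3$ and $\rho\le3\sqrt3A$, Eq.~(\ref{EL}) and the interior gradient estimate bound $|\nabla\phi|$ uniformly within unit distance of the region $K=\{v\le14\}$. The average in Eq.~(\ref{FK}) then tends to $e^{\beta u(x)}$ on $K$. As in Eq.~(\ref{Weyl}), $\rho-u^{3/2}\to0$ uniformly on $K$.

Let $Q=v-1+u-s\rho$. The function $\phi>0$ is a zero mode of $-\nabla^2+Q$, so this operator is nonnegative, and $\int Qu=-\int|\nabla\phi|^2\le0$. We test the operator on smooth functions of $x/\ell$, supported in $\{v<1\}$, whose squares approximate $u_s$. Their kinetic energy is $O(\ell)$, so $\int Qu_s\ge-o(\ell^3)$. Thus $\int Q(u-u_s)\le o(\ell^3)$. By Eq.~(\ref{us}),
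\[
Q=w_s(u)-w_s(u_s)+(v-1)_+-s(\rho-u^{3/2}).
\]
On $[0,3]$ we have $w_s'\ge1-s/s_c$. The last term contributes $o(\ell^3)$ on $K$. Outside $K$, $u_s=0$ and $s\rho\le2A<(v-1)/2$. Collecting these bounds gives
\[
\Big(1-\frac s{s_c}\Big)\int(u-u_s)^2+\frac12\int(v-1)_+u=o(\ell^3).
\]
It follows that $\int u=\int u_s+o(\ell^3)$ and $\int\rho\ge\int u_s^{3/2}-o(\ell^3)$. Consequently
\begin{equation}
\frac{GN_F}{gN_B}=\frac{s\int\rho}{\int u}\ge\kappa(s)-o(1).
\label{attain}
\end{equation}
Taking $s$ close to $s_c$, we find dynamically stable quantum states that come arbitrarily close to Eq.~(\ref{strong}).

These results clarify the role of three-body loss. Collisions with the condensate, which Eq.~(\ref{dyn}) omits, cool the fermions into the deepest levels. To keep the Thomas-Fermi profile stable, it is enough for loss to hold the occupations below $\eta_c$. Indeed, for any $F\le\eta<\eta_c$, monotone or not,
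\[
r'(u)=\frac{3S}4\int_0^u\frac{F(-b)\,db}{\sqrt{u-b}}\le\frac32s\sqrt u ,
\]
where energies are again in units of $G\mu/g$. Then $w'>0$ on $[0,3]$ and $w(3)>1$, so a stable profile exists.

At fixed $\mu$, the rate model of Ref.~\cite{DeSalvo} gives a filling $[1+(|a_{BF}|/a_L)^{7/2}]^{-1}$, where the length $a_L$ replaces its fitting constant. We take this filling to be uniform and compare it with Eq.~(\ref{etac}). The function $(1+x^{7/2})/x^{5/2}$ is smallest at $x^{7/2}=5/2$. The filling therefore stays below $\eta_c$ at every attraction if and only if
\begin{equation}
a_L<(7/2)^{2/5}(2/5)^{2/7}a_c\approx1.27\,a_c .
\label{loss}
\end{equation}
Unlike our two main results, this criterion inherits the phenomenological assumptions of the rate model.

Several limits of our treatment should be kept in mind. The upper bound in Eq.~(\ref{cap}) is a Thomas-Fermi statement, and small clouds will show corrections. We have not computed $\epsilon_0$, so for Li-Cs, where $\epsilon$ is of order one, the dynamical guarantee is that of condition (a). The dynamical proof includes neither collisions nor loss. We also omit any unbound Fermi gas around the condensate, and we have made no fit to experimental data.

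In conclusion, we have replaced the two rigid-condensate limits on the number of trapped fermions by a single sharp capacity. At strong attraction it falls only as $1/|a_{BF}|$, and it is reached by filling all bound levels equally. Within mean-field dynamics, suitably filled states are protected from collapse for all times, so exceeding $N_{crit}$ requires neither ongoing loss nor correlations beyond mean field. The predicted capacity, and the accompanying bound $\eta_c\propto|a_{BF}|^{-5/2}$ on the mean occupation, can be tested by separating the trapped fermions from the rest and measuring their number and momentum distribution.

\end{document}
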